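\documentclass{article}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cad}{\chi_{\mathrm{ad}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Causality bounds on the scalar spectral function\\
\Large -- the soft mode and the sigma meson at the QCD critical point --}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functional renormalization group (FRG) calculations have suggested that the sigma meson enters the space-like region and joins the soft mode at the QCD critical point (CP). We examine this possibility without a truncation or a hydrodynamic expansion. Microcausality, spectral positivity and the conservation laws are shown to imply the optimal inequality $G(iy,p)\le\cad(1+p^2/y^2)$ for the scalar Green's function at every imaginary frequency and momentum. Here $\cad$ is the susceptibility at fixed entropy and quark number, which is bounded near a CP of the standard $Z_2$ scaling form. It follows that the time-like region contributes at most $4\cad$ to the diverging susceptibility, that the whole divergence comes from vanishing phase velocities, and that the spectral strength below any frequency $\Omega$ is at most $\cad(\Omega+p)^2$. A sigma meson of finite strength therefore cannot become soft, whatever its width. The bounds extend, with modified constants, to the composite scalar density of QCD. We also show that in the FRG truncation used earlier no pole can cross the light cone once the regularization is Lorentz invariant, for arbitrary running vertices.
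\end{abstract}

\section{Introduction}

A susceptibility is an inverse moment of a spectral function. Its divergence at a second-order transition thus requires a soft mode, that is, spectral weight moving to zero frequency. In the chiral limit of Quantum Chromodynamics (QCD) this weight belongs to the sigma meson and the pions. At the critical point (CP) expected at nonzero quark mass and chemical potential $\mu$, the scalar density mixes with the densities of quark number and energy. The scalar channel then offers two candidates: the sigma meson in the time-like region $\omega>p$, and density fluctuations in the space-like region $\omega<p$.

The random phase approximation and time-dependent Ginzburg--Landau theory select the second candidate and leave the sigma meson massive \cite{FO,SS}; see Refs.~\cite{KK,PRS} for recent treatments. Real-time renormalization group studies describe the resulting critical dynamics, with the slow variables chosen at the outset \cite{RT}. Fujii and Ohtani also gave a general argument based on conservation laws \cite{FO}. That argument takes $p\to0$ at fixed correlation length $\xi$, and does not control the range $p\xi\gtrsim1$, which contains every fixed momentum sufficiently close to the CP.

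Yokota, Kunihiro and Morita \cite{YKM1,YKM2} studied finite momenta in the quark-meson model, using the functional renormalization group (FRG) \cite{Wetterich} continued to real frequencies \cite{Tripolt}. They found the growth of the space-like mode. They also found that the sigma branch crosses the light cone at low momenta and merges with that mode, and proposed that both become soft. The branch was superluminal. They considered as explanations both the three-dimensional regulator and an instability toward an inhomogeneous state \cite{YKM3}. A softening time-like sigma peak is also associated with the CP in a recent FRG calculation \cite{Huang}.

General principles have been used to constrain such spectra. Microcausality bounds dispersion relations \cite{Heller}, and optimal bounds are now known for undamped branches \cite{CMM,PS}. These results concern the positions of poles. They do not limit residues or continua, which are what a susceptibility measures. Closest to our method is the work of Creminelli, Longo, Salehian and Zahed \cite{CLSZ}. They showed that $\omega G(\omega,p)$ has a positive imaginary part throughout the domain of analyticity implied by microcausality, a property also known in the theory of passive systems \cite{Vladimirov}.

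In this paper we derive from that property the inequality
\begin{equation}
G(iy,p)\le\cad\left(1+\frac{p^2}{y^2}\right),\qquad
\cad=\left(\frac{\partial\langle\sigma\rangle}{\partial c}\right)_{s,n},
\label{main}
\end{equation}
for all $y>0$ and all $p$. Here $c$ is the source of $\sigma$, and $s$ and $n$ are the entropy and quark number densities. Since $\cad$ stays bounded at the CP, Eq.~(\ref{main}) locates the critical spectral weight uniformly in $p\xi$, with the equation of state as the only input. It establishes the space-like soft mode of Refs.~\cite{YKM1,YKM2} independently of any truncation and gives a minimum rate for its softening. It also excludes a soft sigma meson of finite strength. Mathematically, the step to finite momentum is a case of Julia's boundary lemma in two variables \cite{Abate}; the related one-variable Schwarz--Pick lemma was applied to tidal response in Ref.~\cite{KR}. To our knowledge, Eq.~(\ref{main}) and the spectral bounds drawn from it are new.

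Section~\ref{SMethod} states the assumptions, derives the causality bounds and sets up the flow equation. In Sec.~\ref{SResults} we bound $\cad$ at the CP, show that the inequalities are optimal, and apply them to the soft mode. We then return to the FRG calculation. A summary is given in Sec.~\ref{SSummary}.

\section{Method}\label{SMethod}

\subsection{Spectral function and assumptions}

Consider a homogeneous, isotropic equilibrium state at $T>0$ of a Hamiltonian $H=H_0-c\int d^3x\,\sigma$ that conserves the quark number $N$. The Hermitian scalar $\sigma$ commutes with $N$, and we write $\sigma_0=\langle\sigma\rangle$. With the momentum along the first axis, we define
\begin{equation}
g(t,p)=i\int d^3x\,e^{-ipx_1}\langle[\sigma(t,\vec x),\sigma(0,\vec0)]\rangle,
\qquad G(z,p)=\int_0^\infty dt\,e^{izt}g(t,p).
\end{equation}
A free field has $G=(p^2+m^2-z^2)^{-1}$ in this convention. The spectral function is $\rho=\im G(\omega+i0,p)/\pi$, and we call $d\nu_p=2\omega\rho(\omega,p)\,d\omega$ the spectral strength. A pole $Z/(\omega_p^2-z^2)$ has strength $Z$. We make four assumptions.

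\begin{enumerate}
\item[(A1)] \emph{Positivity.} The measure $\nu_p$ on $[0,\infty)$ is nonnegative, its total mass is at most $K$ for every $p$, and
\begin{equation}
g(t,p)=\int d\nu_p(\omega)\,\frac{\sin\omega t}{\omega},\qquad
G(z,p)=\int\frac{d\nu_p(\omega)}{\omega^2-z^2}.
\label{spec}
\end{equation}
For a canonical field the equal-time commutator gives $K=1$.

\item[(A2)] \emph{Microcausality.} The commutator vanishes for $|\vec x|>|t|+\ell$. We take $\ell=0$, as for an elementary field, except when treating composite operators.

\item[(A3)] \emph{Thermodynamic limit.} In the one-phase region, $G(iy,0)$ for $y>0$ and the second derivatives of the pressure $\PP(T,\mu,c)$ are the limits of their finite-volume values.

\item[(A4)] \emph{Static scaling.} Near the CP,
\begin{equation}
\PP=\PP_{\rm reg}(T,\mu,c)+\PP_{\rm sing}(r,h,c).
\label{scaling}
\end{equation}
Here $\PP_{\rm reg}$ and the scaling fields $r,h$ are smooth functions of $(T,\mu,c)$, and $\partial(r,h)/\partial(T,\mu)\ne0$. The derivatives $\partial_r$, $\partial_h$, $\partial_c$ and $\partial_c^2$ of $\PP_{\rm sing}(r,h,c)$ tend to zero as $r,h\to0$.
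\end{enumerate}

Assumption (A4) is the usual mapping onto the Ising model \cite{RM}, with the last argument of $\PP_{\rm sing}$ allowing for corrections to scaling. It implies that the CP moves smoothly with the quark mass. It is needed only to show that $\cad$ is bounded. We assume nothing about which modes are slow.

\subsection{Procedure to bound the Green's function at finite momentum}\label{SSBound}

We first relate $G$ at finite momentum to the single number
\begin{equation}
\chi_0=\lim_{y\downarrow0}G(iy,0),
\end{equation}
which we may suppose finite. For later use we treat a slightly larger class of functions. We call $g$ \emph{admissible with speed $\gamma$} if the following hold for $t\ge0$.
\begin{enumerate}
\item[(i)] $g(t,q)$ is entire in $q$, of exponential type at most $\gamma t$, and real for real $q$.
\item[(ii)] For real $q$, $|g(0,q)|\le C$ and $|g(t,q)-g(t',q)|\le C|t-t'|$, with one constant $C$.
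\item[(iii)] $F(z,q)\equiv zG(z,q)$ has $\im F\ge0$ for $\im z>0$ and real $q$.
\end{enumerate}
For $\ell=0$ our $g$ is admissible with any speed $\gamma\ge1$. Condition (i) follows from (A2) by the Paley--Wiener theorem. Conditions (ii) and (iii) follow from Eq.~(\ref{spec}), since $2z/(\omega^2-z^2)=(\omega-z)^{-1}-(\omega+z)^{-1}$.

We shall show that every admissible $g$ obeys
\begin{equation}
G(iy,p)\le\chi_0\left(1+\frac{\gamma^2p^2}{y^2}\right).
\label{julia}
\end{equation}
After rescaling $q$ we may set $\gamma=1$. There are three steps.

The first step is the positivity property of Ref.~\cite{CLSZ}, which we rederive under the present conditions. An entire function of exponential type $a$ that is bounded by $C$ on the real axis is bounded by $Ce^{a|\im q|}$ everywhere \cite{Boas}. Applied to $g$ and its difference quotients in $t$, this gives
\[
|g|\le C(1+t)e^{t|\im q|},\qquad |\partial_tg|\le Ce^{t|\im q|}.
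\]
Hence $F=ig(0,q)+i\int_0^\infty dt\,e^{izt}\partial_tg$ is analytic in the tube $\mathcal T=\{\im z>|\im q|\}$, and
\[
|F|\le C+\frac{C}{\im z-|\im q|}.
\]
Every point of $\mathcal T$ can be written as $(\zeta+i\epsilon,\,p_1+u\zeta)$ with $\im\zeta>0$, $\epsilon>0$, real $p_1$ and $-1<u<1$. As a function of $\zeta$, $F$ is bounded and analytic for $\im\zeta\ge0$. By (iii), $\im F\ge0$ for real $\zeta$. The Poisson formula then gives
\begin{equation}
\im F(z,q)\ge0\qquad\text{on }\mathcal T.
\label{pos}
\end{equation}

In the second step we restrict $F$ to the curve
\begin{equation}
z(w)=\frac{w}{\alpha^2-w^2},\qquad q(w)=\frac{\alpha}{\alpha^2-w^2},
\label{curve}
\end{equation}
where $\alpha$ is real. Since $z\pm q=-1/(w\mp\alpha)$, the half-plane $\im w>0$ is mapped into $\mathcal T$. Thus $f(w)=F(z(w),q(w))$ is a Herglotz function, i.e., it is analytic with $\im f\ge0$ in that half-plane. The Herglotz representation gives
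\begin{equation}
\kappa\im f(i\kappa)=a_0\kappa^2+\int_{\mathbb R}dm(x)\,\frac{\kappa^2}{x^2+\kappa^2},
\qquad a_0\ge0,\quad dm\ge0,
\label{herglotz}
\end{equation}
which is nondecreasing in $\kappa>0$. At $w=i\kappa$ we have $z=iy$ and $q=p$, with $y=\kappa/(\alpha^2+\kappa^2)$ and $p=\alpha/(\alpha^2+\kappa^2)$. Since $G(iy,p)$ is real,
\begin{equation}
\kappa\im f(i\kappa)=\frac{y^2}{y^2+p^2}\,G(iy,p).
\label{monotone}
\end{equation}

The third step is the limit $\kappa\to\infty$, in which $y\to0$ and $p/y=\alpha/\kappa\to0$. By Eq.~(\ref{pos}), $\im F(iy,q)$ is a nonnegative harmonic function in the disc $|q|<y$. Harnack's inequality gives
\[
G(iy,p)\le\frac{y+|p|}{y-|p|}\,G(iy,0)\qquad(|p|<y).
\]
The limit of Eq.~(\ref{monotone}) is therefore at most $\chi_0$. By Eq.~(\ref{herglotz}),
\begin{equation}
\kappa\im f(i\kappa)\le\chi_0\quad\text{for all }\kappa>0,\qquad m(\mathbb R)\le\chi_0.
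\label{mass}
\end{equation}
Any given $(y,p)$ lies on the curve with $\alpha=p/(y^2+p^2)$, at $\kappa=y/(y^2+p^2)$. This proves Eq.~(\ref{julia}).

\subsection{Residues of undamped modes}

Let $\ell=0$. Suppose that near a real point $(\omega,p)$ with $\omega>0$ and $p\ge0$,
\[
G(z,q)=\frac{Z(q)}{\omega(q)^2-z^2}+\text{analytic terms},
\]
where $Z(q)>0$ and $\omega(q)$ are real analytic and $\omega(p)=\omega$. Let $v_g=\omega'(p)$. We claim that
\begin{equation}
Z(p)\le\chi_0\left(\omega^2+p^2-2v_g\,\omega p\right).
\label{residue}
\end{equation}

For $\omega\ne p$, the curve (\ref{curve}) with $\alpha=p/(p^2-\omega^2)$ passes through $(\omega,p)$ at $w_0=\omega/(p^2-\omega^2)$. At that point $dz/dw=\omega^2+p^2$ and $dq/dw=2\omega p$. Denoting the bracket in Eq.~(\ref{residue}) by $D$, we find
\[
f(w)\simeq\frac{Z}{2D\,(w_0-w)}.
\]
A real pole of a Herglotz function is simple and corresponds to a point mass of $m$. Hence $D>0$ and $m(\{w_0\})=Z/2D$. The reality condition in (i) gives $f(-w^*)=-f(w)^*$, so there is an equal mass at $-w_0$. Equation~(\ref{mass}) now yields $Z/D\le\chi_0$.

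For $\omega=p$ we repeat the argument with a speed $\gamma>1$. This replaces $p^2$ by $\gamma^2p^2$ in $D$ and leaves $v_g\omega p$ unchanged. We then let $\gamma\to1$.

\subsection{Composite operators}\label{SSComposite}

The spectral function of $\bar\psi\psi$ in QCD grows at high frequency, so (A1) fails for that operator. We therefore let $\sigma$ be $\bar\psi\psi$ averaged with a smooth, isotropic function of compact support in space and time, and let $c$ be the source of this operator. Then (A2) holds with some $\ell>0$, and (A1) holds with
\[
K=\int_{|\vec x|\le\ell}d^3x\,\bigl|\langle[\dot\sigma(0,\vec x),\sigma(0,\vec0)]\rangle\bigr|.
\]
This involves only local expectation values, and we assume that it stays bounded near the CP, as the energy density does.

The averaging spoils condition (i) at short times. We remove the short-time response and restore positivity with a relaxation term. Let $b(t)=1$ for $0\le t\le\ell$, $b(t)=2-t/\ell$ for $\ell\le t\le2\ell$, and $b(t)=0$ afterwards. Define
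\begin{equation}
\tilde g=(1-b)g+\frac A\ell e^{-t/\ell},\qquad
\tilde G=G-G_b+\frac{A}{1-i\ell z},\qquad A=\frac{17}{4}K\ell^2,
\end{equation}
where $G_b$ is the transform of $bg$. Since $t+\ell\le2t$ for $t\ge\ell$, condition (i) holds for $\tilde g$ with $\gamma=2$. For real momentum we have $|g|\le Kt$ and $|\partial_tg|\le K$. These bounds give (ii), and also
\begin{equation}
\int_0^\infty dt\,|bg|\le\frac76K\ell^2,\qquad
\int_0^\infty dt\,t|bg|\le\frac54K\ell^3,\qquad
\int_0^\infty dt\,|\partial_t(bg)|\le3K\ell.
\label{short}
\end{equation}

To check (iii), put $x=\ell\omega>0$. The last two estimates, with an integration by parts, imply
\[
|\im G_b(\omega,p)|\le K\ell^2\min\left(\frac{5x}4,\frac3x\right)
\le\frac{Ax}{1+x^2}=\im\frac{A}{1-i\ell\omega}.
\]
The function $z[A/(1-i\ell z)-G_b]$ is bounded and analytic for $\im z\ge0$. Its imaginary part on the real axis is even in $\omega$ and nonnegative, so it is nonnegative in the upper half-plane. Adding $zG$ proves (iii).

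Thus $\tilde g$ is admissible with speed $2$. The first estimate in Eq.~(\ref{short}) gives $\tilde\chi_0\le\chi_0+\frac76K\ell^2+A$ and $G(iy,p)\le\tilde G(iy,p)+\frac76K\ell^2$. Since $\frac{17}4+\frac73<7$, Eq.~(\ref{julia}) implies
\begin{equation}
G(iy,p)\le\left(\chi_0+7K\ell^2\right)\left(1+\frac{4p^2}{y^2}\right).
\label{composite}
\end{equation}

\subsection{Flow equation}

For comparison with Refs.~\cite{YKM1,YKM2} we need their truncation, introduced in Ref.~\cite{Tripolt}. The effective potential $U_k$ supplies the masses $m_{k,a}$ and the $\sigma aa$ vertices $\lambda_{k,a}$, with $a=\sigma,\pi$, at the fixed field $\sigma_0$. The Yukawa coupling $g_s$ does not run. The flow is assumed regular on $k_{\rm IR}\le k\le\Lambda$, so that $E_{k,a}^2=k^2+m_{k,a}^2>0$.

We write $P^2=p^2-z^2$ and denote the static limit ($z\to0$, then $p\to0$) by ``st''. Subtracting the static limit removes the tadpoles, and the integrated flow of $\Gamma=G^{-1}$ reads
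\begin{equation}
\Gamma(z,p)=M_\sigma^2+P^2+\Pi_\psi(z,p)-\Pi_\psi^{\st}
+\sum_{a}N_a\int_{k_{\rm IR}}^\Lambda dk\,\lambda_{k,a}^2
\left[J_{k,a}^{\st}-J_{k,a}(z,p)\right].
\label{flow}
\end{equation}
Here $N_\sigma=1$, $N_\pi=3$, and $M_\sigma^2=\Gamma^{\st}\ge0$ is the curvature of the potential. The meson loop is the continuation of
\begin{equation}
J_{k,a}(P)=T\sum_{l_0}\int\frac{d^3l}{(2\pi)^3}\,
\frac{\partial_kR_k(L)}{[L^2+m_{k,a}^2+R_k(L)]^2\,[(L+P)^2+m_{k,a}^2+R_k(L+P)]},
\label{J}
\end{equation}
with $L=(l_0,\vec l\,)$. The quark loop depends on $k$ only through its regulator. Its flow is thus a total derivative, and integrates to the one-loop self-energy $\Pi_\psi$ with an ultraviolet subtraction.

References~\cite{YKM1,YKM2} use three-dimensional regulators, with $R_k=(k^2-\vec l^{\,2})\theta(k^2-\vec l^{\,2})$ for the mesons \cite{Litim}. We shall compare this choice with a \emph{covariant scheme}, which uses the Callan--Symanzik regulator $R_k=k^2$ \cite{CS} and the fully integrated quark loop with a Lorentz-invariant subtraction. The counterterms that this regulator requires for $U_k$ are independent of momentum and do not change the form of Eq.~(\ref{flow}).

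\section{Results}\label{SResults}

\subsection{Adiabatic susceptibility on the critical line}

The number $\chi_0$ is bounded by thermodynamics through the inequality of Wilcox, Mazur and Suzuki \cite{Mazur}, whose proof we recall. In a volume $V$, let $\mathcal E_i$ be the eigenvalues of $H-\mu N$ and $w_i$ their Boltzmann probabilities. For a Hermitian operator $X$ put
\[
(X,X)=\frac1V\sum_{ij}\bigl|(X-\langle X\rangle)_{ij}\bigr|^2\,\frac{w_i-w_j}{\mathcal E_j-\mathcal E_i},
\]
where the ratio means $w_i/T$ if $\mathcal E_i=\mathcal E_j$. Every term is nonnegative. Take
\[
X=\int d^3x\,\sigma+u_T\,\frac{H-\mu N}{T}+u_\mu N.
\]
Differentiating the partition function twice gives $(X,X)=(u\cdot\nabla)^2\PP$, where $u=(u_T,u_\mu,1)$ is a constant vector and $\nabla=(\partial_T,\partial_\mu,\partial_c)$.

Now multiply each term of the sum by $(\mathcal E_i-\mathcal E_j)^2/[(\mathcal E_i-\mathcal E_j)^2+y^2]\le1$. The conserved operators drop out, and the result is $G(iy,0)$. Hence $G(iy,0)\le(u\cdot\nabla)^2\PP$ for all $u_T,u_\mu$. At the minimizing $u$ we have $u\cdot\nabla s=u\cdot\nabla n=0$. With (A3) we obtain
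\begin{equation}
\chi_0\le\min_{u_T,u_\mu}(u\cdot\nabla)^2\PP
=\left(\frac{\partial\sigma_0}{\partial c}\right)_{s,n}=\cad .
\label{mazur}
\end{equation}
Together with Eq.~(\ref{julia}), this proves Eq.~(\ref{main}).

To bound $\cad$ we choose $u$ parallel to the critical line, following the geometric idea of Griffiths and Wheeler \cite{GW}. By (A4), each point near the CP lies on a smooth curve $(T(c),\mu(c),c)$ of constant $r$ and $h$. With $u=(T',\mu',1)$ at that point, the chain rule gives
\[
(u\cdot\nabla)^2\PP=\frac{d^2\PP}{dc^2}-sT''-n\mu''.
\]
The singular pressure enters the right-hand side only through the derivatives listed in (A4), which vanish at the CP. The expression therefore tends to $(u\cdot\nabla)^2\PP_{\rm reg}$. On the critical line $(s,n,\sigma_0)=\nabla\PP_{\rm reg}$, and so
\begin{equation}
\limsup_{\to\,\rm CP}\cad\le\chi_*\equiv
\frac{d\sigma_{\rm cr}}{dc}+\frac{dn_{\rm cr}}{dc}\frac{d\mu_{\rm cr}}{dc}
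+\frac{ds_{\rm cr}}{dc}\frac{dT_{\rm cr}}{dc}<\infty .
\label{chistar}
\end{equation}
The subscript denotes values on the critical line, and the CP may be approached along any path in the one-phase region.

At the O(4) transition in the chiral limit the critical line lies in the plane $c=0$, and no such $u$ exists. Our result is thus consistent with the softening of the sigma meson there.

\subsection{Examples that saturate the bounds}\label{SSExample}

A free field has $Z=1$, $v_g=p/\omega$ and $\chi_0=1/m^2$. Equation~(\ref{residue}) is then an equality at every momentum.

The simplest model of mixing with a conserved density is
\[
\mathcal L=\tfrac12(\partial\sigma)^2-\tfrac12M^2\sigma^2+\tfrac12(\partial\theta)^2+\sqrt\Delta\,\sigma\,\partial_t\theta .
\]
Its Hamiltonian is nonnegative and its equations are hyperbolic with unit speed, so (A1) and (A2) hold. The momentum conjugate to $\theta$ plays the role of $n$. Eliminating $\theta$ gives
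\begin{equation}
G^{-1}=p^2-z^2+M^2+\frac{\Delta z^2}{z^2-p^2},\qquad
\chi_0=\cad=\frac1{M^2+\Delta}.
\end{equation}
The ratio of the two sides of Eq.~(\ref{main}) is
\[
\frac{M^2+\Delta}{\Delta+(y^2+p^2+M^2)(1+p^2/y^2)},
\]
which tends to one as $\Delta\to\infty$. The factor $1+p^2/y^2$ therefore cannot be lowered at any $(y,p)$.

At small $p$ this model has a sound pole with $v_s^2=M^2/(M^2+\Delta)$ and $Z=\chi_0(1-v_s^2)p^2$, which saturates Eq.~(\ref{residue}) to order $p^2$. The pole contributes $\chi_0(v_s^{-2}-1)$ to the static susceptibility.

\subsection{Spectral function near the QCD CP}\label{SSSpectral}

We now convert Eq.~(\ref{main}) into bounds at real frequency. For any $\Omega>0$,
\[
\frac1{\omega^2}\le\frac{1+y^2/\Omega^2}{\omega^2+y^2}\quad(\omega\ge\Omega),\qquad
1\le\frac{\Omega^2+y^2}{\omega^2+y^2}\quad(\omega\le\Omega).
\]
We integrate these with $d\nu_p$, apply Eq.~(\ref{main}), and choose $y^2=p\Omega$ (or $y\to0$ if $p=0$). The results are
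\begin{align}
\int_\Omega^\infty d\omega\,\frac{2\rho(\omega,p)}{\omega}&\le\cad\left(1+\frac p\Omega\right)^2,
\label{high}\\
\int_0^\Omega d\omega\,2\omega\rho(\omega,p)&\le\cad\,(\Omega+p)^2 .
\label{low}
\end{align}
They hold for all $p\ge0$ and $\Omega>0$, and for any line shape. In the limit of approach to the CP, $\cad$ may be replaced by $\chi_*$. For the averaged scalar density of QCD, Eq.~(\ref{composite}) gives the same inequalities with $\cad\to\cad+7K\ell^2$ and $p\to2p$ on the right-hand sides. All consequences of Eqs.~(\ref{high}) and (\ref{low}) carry over with this replacement.

Equation~(\ref{high}) identifies the soft mode. The static susceptibility $\chi(p)$ is the integral of $2\rho/\omega$ over all frequencies, including any elastic term at $\omega=0$. Setting $\Omega=p$ shows that \emph{the entire time-like region contributes at most $4\cad$ to $\chi(p)$}, however large $\chi(p)$ becomes.

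More generally, phase velocities above $v$ contribute at most $\cad(1+1/v)^2$. The sound pole of Sec.~\ref{SSExample} shows that this is asymptotically optimal as $v\to0$. For every fixed $v>0$, all but a bounded part of the diverging susceptibility thus lies in the wedge $\omega<vp$.

The same inequality gives a rate of softening. Let $\omega_{1/2}(p)$ be the largest $\Omega$ for which the frequencies $\omega\ge\Omega$ supply at least half of $\chi(p)$. Then
\begin{equation}
\omega_{1/2}(p)\le\frac{p}{\sqrt{\chi(p)/2\cad}-1}\qquad\text{whenever }\chi(p)>2\cad .
\label{median}
\end{equation}
At $p=1/\xi$, static scaling gives $\chi(p)\propto\xi^{2-\eta}$. If $\omega_{1/2}\propto\xi^{-z_{\rm dyn}}$, then $z_{\rm dyn}\ge2-\eta/2$. This is compatible with the value $z_{\rm dyn}\simeq3$ of model H \cite{SS}, and excludes the value $z_{\rm dyn}=1$ of a relativistic meson whose mass vanishes as $1/\xi$.

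Equation~(\ref{low}) constrains the sigma meson. A peak that has strength $Z$ below the frequency $\Omega$ must satisfy
\begin{equation}
\Omega\ge\sqrt{Z/\cad}-p .
\label{gap}
\end{equation}
In particular, \emph{the entire space-like region has strength at most $4\cad p^2$}. A sigma meson that keeps a finite strength can therefore neither become gapless nor enter the space-like region at $p<\frac12\sqrt{Z/\cad}$. Whatever occupies that region at low momentum has a strength of order $p^2$ or less, as a density fluctuation does.

These statements apply directly to the branch found in Refs.~\cite{YKM1,YKM2}, which is space-like at small $p$ and time-like at larger $p$. If it is undamped, it meets the light cone with $v_g\ge1$. There Eq.~(\ref{residue}) reads
\[
Z\le2\chi_0\,p^2(1-v_g),
\]
which leaves it no strength. If it is damped, bounds on the group velocity do not apply \cite{PS}, but Eq.~(\ref{gap}) still does.

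Two possibilities remain allowed. The sigma mass may drop by a large finite factor if $\chi_*$ is large. A time-like peak may also move to zero frequency if its strength vanishes at least as fast as $(\omega+p)^2$. By Eq.~(\ref{high}), neither contributes to the divergence of the susceptibility.

\subsection{The light cone in the FRG calculation}

The preceding results presuppose a stable equilibrium. They do not by themselves decide whether the crossing in the FRG calculation signals an instability of the homogeneous state, as suggested in Ref.~\cite{YKM3}. We therefore evaluate Eq.~(\ref{flow}) on the light cone, without assuming (A1).

Let $B(z,p;m^2)$ be the scalar bubble of two propagators of mass $m>0$. After the Matsubara sum,
\begin{equation}
B=B_{\rm vac}(P^2)+B_{\rm th},\qquad
B_{\rm th}=\int\frac{d^3l}{(2\pi)^3}\frac{n_B(E)}{E}\,
\frac{2P^2}{P^4-4(zE-\vec p\cdot\vec l\,)^2},
\label{bubble}
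\end{equation}
with $E=\sqrt{l^2+m^2}$. In the covariant scheme,
\begin{equation}
J_{k,a}=-k\,\frac{\partial B}{\partial m^2}\bigg|_{m=E_{k,a}},\qquad
\Pi_\psi=2N_cN_fg_s^2\,(P^2+4m_\psi^2)\,B_\psi+c_0+c_1P^2 .
\label{covariant}
\end{equation}
Here $m_\psi=g_s\sigma_0\neq0$, and the constants $c_0,c_1$ contain the tadpole and the subtraction. The function $B_\psi$ is $B$ at $m=m_\psi$ with $n_B$ replaced by $-(n_++n_-)/2$, where $n_\pm=n_F(E\mp\mu)$.

At $z=p>0$ the numerator of $B_{\rm th}$ vanishes. The denominator does not, because $E>l$. As $z\to p$, zeros of the denominator occur only at $E\gtrsim|z-p|^{-1/2}$, where the distribution functions are exponentially small. Hence $B_{\rm th}$ and its mass derivative tend to zero on the light cone. The same kinematics underlies the asymptotic masses of thermal perturbation theory \cite{FR}.

At $z=0$, on the other hand, the angular integral gives
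\[
B_{\rm th}=\frac1{4\pi^2p}\int_0^\infty dl\,\frac{l\,n_B(E)}{E}\ln\left|\frac{2l+p}{2l-p}\right|
\ \xrightarrow{\ p\to0\ }\ \frac1{4\pi^2}\int_0^\infty dl\,\frac{n_B(E)}E .
\]
Terms that depend only on $P^2$ are equal on the light cone and in the static limit, so they cancel in Eq.~(\ref{flow}). For every $p>0$ we obtain
\begin{align}
\Gamma(p,p)={}&M_\sigma^2+\frac{N_cN_fg_s^2m_\psi^2}{\pi^2}
\int_0^\infty dl\,\frac{n_++n_-}{\sqrt{l^2+m_\psi^2}}\notag\\
&+\sum_a\frac{N_a}{4\pi^2}\int_{k_{\rm IR}}^\Lambda dk\,k\,\lambda_{k,a}^2
\int_0^\infty dl\left[-\frac{\partial}{\partial m^2}\frac{n_B(E)}{E}\right]_{m=E_{k,a}} .
\label{barrier}
\end{align}
The right-hand side is real and independent of $p$. Every term is nonnegative, since $n_B(E)/E$ decreases with $E$. The quark term is strictly positive, even at the CP where $M_\sigma=0$.

In the covariant scheme $G$ is therefore finite, and $\rho$ vanishes, all along the light cone. \emph{No pole or ridge can pass from the time-like to the space-like region.} This holds for any running masses and vertices, and whether or not the homogeneous state is stable at finite momentum. Increasing $\lambda_{k,\sigma}$, which pushed the peak downward in Refs.~\cite{YKM1,YKM2}, only raises Eq.~(\ref{barrier}). Within this truncation, neither level repulsion nor an instability can produce the crossing unless the regularization breaks Lorentz invariance.

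We finally exhibit how the three-dimensional regulator spoils Eq.~(\ref{barrier}). At $T=0$, with $E=E_{k,a}$ and Euclidean frequency $p_0$, Eq.~(\ref{J}) becomes
\[
J_{k,a}=2k\int_{l<k}\frac{d^3l}{(2\pi)^3}\int\frac{dl_0}{2\pi}\,
\frac1{(l_0^2+E^2)^2\,[(l_0+p_0)^2+E^2+\delta]},
\]
where $\delta=\max\{(\vec l+\vec p\,)^2-k^2,0\}$. The $l_0$ integral has the expansion
\[
\frac3{16E^5}-\frac{5p_0^2}{64E^7}-\frac{5\delta}{32E^7}+\frac{35\delta^2}{256E^9}+\cdots .
\]
For $p<k$ and $j\ge1$,
\[
\int_{l<k}d^3l\,\delta^j=\frac\pi p\int_k^{k+p}dx\,x\,[k^2-(x-p)^2]\,(x^2-k^2)^j .
\]
Up to terms of order $p^4$, this equals $\frac{2\pi}3k^3p^2+\frac\pi3k^2p^3$ for $j=1$, equals $\frac{2\pi}3k^4p^3$ for $j=2$, and vanishes for $j\ge3$. Consequently
\begin{equation}
J_{k,a}^{\st}-J_{k,a}=\frac{5k^4}{192\pi^2E^7}\,P^2
+\frac{5k^3\,(4m_{k,a}^2-3k^2)}{1536\pi^2E^9}\,|p|^3+\cdots,
\label{litim}
\end{equation}
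where the omitted terms are of fourth order in $(p_0,p)$.

The term in $|p|^3$ is not analytic in the momentum, contrary to what microcausality requires, and it survives on the light cone. If the mass and vertex do not run, its integral over $0<k<\infty$ vanishes, as regulator independence demands. Indeed,
\[
\int_0^\infty dx\,\frac{x^3(4-3x^2)}{(1+x^2)^{9/2}}=4\cdot\frac2{35}-3\cdot\frac8{105}=0 .
\]
With running couplings nothing enforces this cancellation. Each scale with $m_{k,a}^2<3k^2/4$ then lowers $\Gamma(p,p)$ in proportion to $\lambda_{k,a}^2$. The effect is largest when a light meson has a large cubic vertex, so a regulator artifact can be confined to the neighborhood of the CP. We have not evaluated Eq.~(\ref{litim}) on the numerical flow of Refs.~\cite{YKM1,YKM2}, and do not claim that this term alone reproduces their curves.

\section{Summary}\label{SSummary}

We have shown that the adiabatic susceptibility bounds the scalar Green's function at all momenta through the optimal inequality (\ref{main}). Near a $Z_2$ critical point this susceptibility is bounded by derivatives along the critical line, Eq.~(\ref{chistar}). The critical divergence is therefore carried entirely by space-like fluctuations whose phase velocity tends to zero at least as fast as $\chi(p)^{-1/2}$. A sigma meson of finite strength stays gapped and cannot merge with them at low momentum. Unlike the hydrodynamic argument, these statements are uniform in $p\xi$.

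The conclusions rest on (A1)--(A4) and, for a composite operator, on the boundedness of $K$. These are standard properties of a local theory near a $Z_2$ critical point. We have not derived them from the QCD Lagrangian, and a model with a finite cutoff satisfies (A2) only up to cutoff effects. The bounds do not determine the value of the sigma mass or the dynamic universality class.

For the FRG truncation in which the merging was observed, Eq.~(\ref{barrier}) shows independently that a covariant regularization removes it. Since Eq.~(\ref{main}) holds in particular at the nonzero Matsubara frequencies, improved truncations can be tested against it before any analytic continuation.

\end{document}
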